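# Velocity control of a viscous Cahn–Hilliard system with dynamic boundary conditions: the full cost functional and the sharp class of controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi and Sprekels derived first-order optimality conditions for the velocity control of a three-dimensional viscous Cahn–Hilliard system with singular potentials and dynamic boundary conditions. Their controls are bounded and have a time derivative, and their conditions exclude cost functionals that track the chemical potential. We prove these conditions for the full cost functional, on an arbitrary convex set of square integrable velocities, at every optimal control in $L^\infty(0,T;L^2)$. The main step is a strict separation theorem that needs only a bound on the kinetic energy. Second-order conditions in the $L^2$ norm follow as well. The class of controls is sharp. For the logarithmic potential, we construct an optimal control that is smooth in space and has every finite time integrability, but for which the adjoint system is solvable and the first-order conditions fail.

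## 1 Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $\nu$. For $T>0$, put $Q:=\Omega\times(0,T)$, $\Sigma:=\Gamma\times(0,T)$ and
$$Z:=\{w\in L^2(\Omega)^3:\ \operatorname{div}w=0,\ w\cdot\nu=0\},\qquad \mathcal U:=L^2(0,T;Z).$$
Given a convex set $\mathcal U_{ad}\subset\mathcal U$, we study the following problem.

**(CP)** Minimize
$$\begin{aligned}\mathcal J:={}&\frac{\beta_1}2\int_Q|\mu-\hat\mu_Q|^2+\frac{\beta_2}2\int_\Sigma|\mu_\Gamma-\hat\mu_\Sigma|^2+\frac{\beta_3}2\int_Q|\rho-\hat\rho_Q|^2+\frac{\beta_4}2\int_\Sigma|\rho_\Gamma-\hat\rho_\Sigma|^2\\&+\frac{\beta_5}2\int_\Omega|\rho(T)-\hat\rho_\Omega|^2+\frac{\beta_6}2\int_\Gamma|\rho_\Gamma(T)-\hat\rho_\Gamma|^2+\frac{\beta_7}2\int_Q|u|^2\end{aligned}$$
over $u\in\mathcal U_{ad}$, where $\rho(0)=\rho_0$ and
$$\partial_t\rho+u\cdot\nabla\rho-\Delta\mu=0,\qquad \tau_\Omega\partial_t\rho-\Delta\rho+f'(\rho)=\mu\qquad\text{in }Q,\tag{1.1}$$
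$$\partial_t\rho_\Gamma+\partial_\nu\mu-\Delta_\Gamma\mu_\Gamma=0,\qquad \tau_\Gamma\partial_t\rho_\Gamma+\partial_\nu\rho-\Delta_\Gamma\rho_\Gamma+f_\Gamma'(\rho_\Gamma)=\mu_\Gamma\qquad\text{on }\Sigma.\tag{1.2}$$
Here $\rho_\Gamma$ and $\mu_\Gamma$ are the traces of the order parameter $\rho$ and the chemical potential $\mu$, and $\Delta_\Gamma$ is the Laplace–Beltrami operator. The system describes a stirred binary mixture that separates both in a container and on its wall. The model case for $f$ and $f_\Gamma$ is
$$f_{\log}(r)=c_1\big((1+r)\ln(1+r)+(1-r)\ln(1-r)\big)-c_2r^2,\qquad c_1,c_2>0.$$

The problem is due to Colli, Gilardi and Sprekels [3]. Their main result, [3, Thm. 4.6], states that an optimal control $\bar u$, with state $\bar\rho$ and adjoint state $p$, satisfies
$$\int_Q(\bar\rho\,\nabla p+\beta_7\bar u)\cdot(v-\bar u)\ge0\qquad\text{for all }v\in\mathcal U_{ad}.\tag{1.3}$$
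It requires that $\beta_1=\beta_2=0$ and that the admissible controls be bounded in
$$\mathcal X:=\mathcal U\cap L^\infty(Q)^3\cap H^1(0,T;L^3(\Omega)^3).$$
The time derivative enters through the theory in [2], where $\rho$ is separated from $\pm1$ for $u\in H^1(0,T;L^{3/2})\cap L^\infty(0,T;L^3)$.

Both restrictions persist in the sequels on double obstacle potentials [4] and on the nonviscous system with regular potentials [9]. Separation for related convective bulk-surface systems is studied in [11], and velocity control of the nonlocal equation in [15, 14]. Second-order conditions for a viscous logarithmic system were obtained in [5]. There, the control acts through an ordinary differential equation, which again supplies a time derivative.

We remove both restrictions and determine how far (1.3) extends.

* For arbitrary $\beta_1,\dots,\beta_7\ge0$ and arbitrary convex $\mathcal U_{ad}$, inequality (1.3) holds, with a unique adjoint state, at every locally optimal control in $L^\infty(0,T;Z)$ (Theorem 4.3). Second-order conditions hold in the norm of $\mathcal U$ (Theorem 4.5).
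* Inequality (1.3) can fail at an optimal control that lies in $L^s(0,T;C^k(\overline\Omega)^3)$ for all finite $s$ and $k$, even if $f=f_\Gamma=f_{\log}$ and $\beta_1=\beta_2=0$ (Theorem 5.1).

Thus, among the classes $L^s(0,T;L^r(\Omega)^3)$ with $2\le s,r\le\infty$, the first-order conditions are valid in general **if and only if $s=\infty$**.

We write the system as a nonlocal parabolic equation of second order, with the help of a positive resolvent. This device goes back to Novick-Cohen and Pego [13] and to Elliott and Stuart [7]. Our observation is that conservation of mass makes this resolvent shrink the maximum of the singular term by a fixed factor, as in Doeblin's argument for Markov chains. The counterexample rests on a different fact: an unbounded velocity can drive $\rho$ to $1$ so fast that $f''(\rho)$ stays integrable in time. The linearized system then does not detect the constraint $\rho\le1$.

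Section 2 treats the state system, Section 3 the differentiability of its solution operator, and Section 4 the control problem. The counterexample occupies Section 5. The letters $c,C$ denote positive constants that may change from line to line.

## 2 General assumptions and the state system

We regard a pair of functions on $\Omega$ and $\Gamma$ as one function on $\overline\Omega$, equipped with the sum $m$ of volume and surface measure. Let $\mathcal L^r:=L^r(\overline\Omega,m)$, with norm $\|\cdot\|_r$. The same symbol is used for vector fields on $\Omega$. Let $\mathcal H:=\mathcal L^2$, with inner product $(\cdot,\cdot)$, and
$$\mathcal V:=\{v\in H^1(\Omega):v_\Gamma\in H^1(\Gamma)\},\qquad\mathcal W:=\{v\in H^2(\Omega):v_\Gamma\in H^2(\Gamma)\},$$
where $v_\Gamma$ is the trace. The following assumptions hold throughout.

**(A1)** $\rho_0\in\mathcal W$ and $\|\rho_0\|_\infty<1$.

**(A2)** $\tau_\Omega,\tau_\Gamma>0$.

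**(A3)** $f'=g_\Omega+\pi_\Omega$ and $f'_\Gamma=g_\Gamma+\pi_\Gamma$, where $\pi_\Omega,\pi_\Gamma\in C^2[-1,1]$. The functions $g_\Omega,g_\Gamma\in C^2(-1,1)$ are nondecreasing, tend to $\pm\infty$ at $\pm1$, and satisfy $|g_\Omega|\le\gamma_1|g_\Gamma|+\gamma_2$ for some $\gamma_1,\gamma_2>0$.

**(A4)** All $\beta_i$ are nonnegative, and the targets are square integrable.

**(A5)** $\mathcal U_{ad}\subset\mathcal U$ is nonempty and convex.

Conditions (A1)–(A4) are those of [3]. The monotonicity in (A3) is implicit there, being a hypothesis of the results quoted from [2]. After moving an affine function from $\pi$ to $g$, we may assume that $g_\Omega$ and $g_\Gamma$ vanish at $0$ and have derivative at least $1$.

We write $\tau$, $F$, $g$, $\pi$ for the objects that equal $\tau_\Omega,f,g_\Omega,\pi_\Omega$ in $\Omega$ and $\tau_\Gamma,f_\Gamma,g_\Gamma,\pi_\Gamma$ on $\Gamma$. We also set
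$$\langle\mathcal Av,w\rangle:=a(v,w):=\int_\Omega\nabla v\cdot\nabla w+\int_\Gamma\nabla_\Gamma v_\Gamma\cdot\nabla_\Gamma w_\Gamma,\qquad\langle B(u,v),w\rangle:=-\int_\Omega v\,u\cdot\nabla w.$$
In $\mathcal H$, the operator $\mathcal A$ is selfadjoint with domain $\mathcal W$, and $\mathcal Av=(-\Delta v,\partial_\nu v-\Delta_\Gamma v_\Gamma)$; see [2, Lem. 3.1]. On functions of mean zero, $a(v,v)^{1/2}$ is equivalent to the norm of $\mathcal V$. We also recall the elliptic estimate
$$\|\partial_\nu v\|_{L^2(\Gamma)}\le C\big(\|\Delta v\|_{L^2(\Omega)}+\|v_\Gamma\|_{H^1(\Gamma)}\big).\tag{2.1}$$

A *solution* for $u\in\mathcal U$ is a pair $(\mu,\rho)$ such that $|\rho|<1$ a.e. in $Q$ and on $\Sigma$, $\rho(0)=\rho_0$, and
$$\mu\in L^2(0,T;\mathcal V),\qquad\rho\in H^1(0,T;\mathcal H)\cap L^2(0,T;\mathcal W),\qquad g(\rho)\in L^2(0,T;\mathcal H),\tag{2.2}$$
$$\partial_t\rho+\mathcal A\mu+B(u,\rho)=0\quad\text{in }\mathcal V^*,\tag{2.3}$$
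$$\tau\partial_t\rho+\mathcal A\rho+F'(\rho)=\mu\quad\text{in }\mathcal H.\tag{2.4}$$
By (2.3), the mean value of $\rho(t)$ with respect to $m$ is a constant $m_0\in(-1,1)$. Our starting point is the following known result.

**Proposition 2.1** ([2, Thms. 2.6 and 2.8]). *For $u\in\mathcal X$ there is a solution with $\mu\in L^\infty(0,T;\mathcal W)$, $\rho\in H^1(0,T;\mathcal V)\cap L^\infty(0,T;\mathcal W)\subset C(\overline Q)$ and $\max_{\overline Q}|\rho|<1$.*

We introduce the operators
$$G:=(\tau^{-1}+\mathcal A)^{-1},\quad R:=G\tau^{-1},\quad\mathcal T(t):=e^{-t\tau^{-1}\mathcal A},\quad(\mathcal Dk)(t):=\int_0^t\mathcal T(t-s)\tau^{-1}k(s)\,ds.$$
The operator $G$ is bounded from $\mathcal H$ to $\mathcal W$, from $\mathcal V^*$ to $\mathcal V$, and from $\mathcal W^*$ to $\mathcal H$. Since $a$ is a Dirichlet form on $L^2(\tau m)$, both $R=(I+\tau\mathcal A)^{-1}$ and $\mathcal T(t)$ preserve order. They also fix the constants, and hence are contractions in $\mathcal L^\infty$.

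The function $\xi=\mathcal Dk$ solves $\tau\partial_t\xi+\mathcal A\xi=k$ with $\xi(0)=0$, and
$$\|\mathcal Dk\|_{H^1(0,t;\mathcal H)\cap C([0,t];\mathcal V)\cap L^2(0,t;\mathcal W)}\le C\|k\|_{L^2(0,t;\mathcal H)}.\tag{2.5}$$
Below, $\|\cdot\|_{C^1}$ is the norm of $C^1(\overline\Omega)$.

**Lemma 2.2.** *(i) If $v\in\mathcal W$ and $\mathcal Av\in\mathcal L^4$, then $v\in W^{2,4}(\Omega)$, $v_\Gamma\in W^{2,4}(\Gamma)$, and*
$$\|v\|_{C^1}\le C(\|\mathcal Av\|_4+\|v\|_4)^{7/8}\|v\|_4^{1/8}.$$

*(ii) For $0<t\le T$,*
$$\|\mathcal T(t)v\|_{C^1}\le Ct^{-7/8}\|v\|_4,\qquad\|\mathcal Dk\|_{C(\overline\Omega\times[0,t])}\le Ct^{1/8}\|k\|_{L^2(0,t;\mathcal L^4)}.\tag{2.6}$$

*(iii) For $v\in\mathcal W$ and $\varepsilon>0$, we have $\|R\mathcal Av\|_\infty\le\varepsilon\|v\|_{\mathcal W}+C_\varepsilon\|v\|_2$. If also $v\in C^1(\overline\Omega)$, then $\|R\mathcal Av\|_\infty\le C\|v\|_{C^1}$.*

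*(iv) For every $\alpha>0$ there is $\vartheta\in(0,1)$ such that $R1_D\ge\vartheta$ on $\overline\Omega$ whenever $m(D)\ge\alpha$.*

*Proof.* (i) We have $\partial_\nu v\in H^{1/2}(\Gamma)\subset L^4(\Gamma)$. Elliptic regularity, first on $\Gamma$ and then for the Dirichlet problem, bounds both $W^{2,4}$ norms by $C(\|\mathcal Av\|_4+\|v\|_4)$. The Gagliardo–Nirenberg inequality gives the claim. It also gives the corresponding bound for $\|v\|_\infty$, with exponents $3/8$ and $5/8$.

(ii) A symmetric Markov semigroup is analytic in $L^4$ [6, Thm. 1.4.2], so $\|\mathcal A\mathcal T(t)v\|_4\le Ct^{-1}\|v\|_4$. By (i) and its proof, this yields the first estimate, as well as $\|\mathcal T(t)v\|_\infty\le Ct^{-3/8}\|v\|_4$. The second estimate then follows from the Cauchy–Schwarz inequality. Continuity of $\mathcal Dk$ follows by approximating $k$ with functions that are smooth and compactly supported in time.

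(iii) Let $\tilde v$ be the harmonic extension of $v_\Gamma$, and put $\kappa:=\tau_\Gamma^{-1}-\tau_\Omega^{-1}$ and $w:=\tau_\Omega^{-1}v+\kappa\tilde v$. Comparing bulk and surface components shows that $\tau^{-1}\mathcal Av=\mathcal Aw+\kappa1_\Gamma\partial_\nu(v-\tilde v)$. Therefore
$$R\mathcal Av=w-Rw+\kappa G\big(1_\Gamma\partial_\nu(v-\tilde v)\big).$$
The maximum principle and (2.1), applied to $\tilde v$, give
$$\|R\mathcal Av\|_\infty\le C\big(\|v\|_\infty+\|v\|_{\mathcal V}+\|\partial_\nu v\|_{L^2(\Gamma)}\big).$$
The right-hand side is a compact norm on $\mathcal W$ and is bounded by $C\|v\|_{C^1}$. This proves both claims.

(iv) The set $\{\chi:0\le\chi\le1,\ \int\chi\,dm\ge\alpha\}$ is weakly compact in $\mathcal H$, and $R:\mathcal H\to C(\overline\Omega)$ is compact. So it suffices to show that $v:=R\chi$ is positive on $\overline\Omega$ for each such $\chi$.

The function $v$ is nonnegative and nontrivial, has the regularity stated in (i), and satisfies $v-\tau_\Omega\Delta v\ge0$. The strong maximum principle [8, Thm. 9.6] gives $v>0$ in $\Omega$. Suppose that $v(x_0)=0$ with $x_0\in\Gamma$. Hopf's lemma gives $\partial_\nu v(x_0)<0$, and hence
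$$-\tau_\Gamma\Delta_\Gamma v_\Gamma=\chi-v_\Gamma-\tau_\Gamma\partial_\nu v\ge c>0$$
near $x_0$. This contradicts the strong maximum principle on $\Gamma$. ∎

The next lemma provides stationary barriers. Constant barriers would not suffice, because $g_\Omega$ and $g_\Gamma$ may grow at different rates.

**Lemma 2.3.** *For every real $K$ with $|K|\ge1$, the equation $\mathcal Ab+g(b)=K$ has a solution $b=b_K\in\mathcal W$ with values between $g_\Omega^{-1}(K)$ and $g_\Gamma^{-1}(K)$. With $C$ independent of $K$,*
$$\|g(b_K)\|_\infty\le C|K|,\qquad\|g(b_K)-K\|_2\le C|K|^{15/16}.\tag{2.7}$$

*Proof.* Continue $g_\Omega$ and $g_\Gamma$ with slope one outside the indicated interval, and solve the modified equation by convex minimization. Comparison with the two endpoints shows that $b$ takes its values in that interval, so $b$ solves the original equation. By (A3), $|g_\Omega(b)|\le C|K|$.

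The norm $n:=\|b\|_{C^1}$ is finite by Lemma 2.2(i). Comparison with constants in the equation $-\Delta_\Gamma b_\Gamma+g_\Gamma(b_\Gamma)=K-\partial_\nu b$ gives $|g_\Gamma(b_\Gamma)-K|\le n$. Hence $\|\mathcal Ab\|_\infty\le C|K|+n$. Lemma 2.2(i) now yields $n\le C(|K|+n)^{7/8}$, so $n\le C|K|^{7/8}$. This proves the first bound.

Testing the bulk equation with monotone approximations of $\operatorname{sign}(b-g_\Omega^{-1}(K))$, we obtain
$$\int_\Omega|g_\Omega(b)-K|\le\int_\Gamma|\partial_\nu b|\le Cn.$$
Thus $\|g(b)-K\|_1\le C|K|^{7/8}$. Interpolation with the first bound gives the second. ∎

**Theorem 2.4.** *For every $u\in\mathcal U$ there is a unique solution $\mathcal S(u)=(\mu,\rho)$. Its norms in (2.2) are bounded in terms of $\|u\|_{\mathcal U}$, and $\mathcal S$ is weakly sequentially continuous. On bounded subsets of $\mathcal U$,*
$$\|\rho_1-\rho_2\|_{C([0,T];\mathcal H)}\le C\|u_1-u_2\|_{L^1(0,T;Z)}.\tag{2.8}$$

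*Proof.* The estimates follow the scheme of [2]. We first take $u\in\mathcal X$, and let $C$ depend on $u$ only through a bound for $\|u\|_{\mathcal U}$.

**First a priori estimate.** Test (2.3) by $\mu$ and (2.4) by $\partial_t\rho$. Since $F$ is bounded below and $|\langle B(u,\rho),\mu\rangle|\le\|u\|_2\|\nabla\mu\|_2$, we get
$$\int_0^T\big(a(\mu,\mu)+\|\partial_t\rho\|_2^2\big)\le C.$$
Next, test (2.4) by $\rho-m_0$ and use $g(r)(r-m_0)\ge c|g(r)|-C$. This gives
$$\|g(\rho)\|_1\le C\big(1+\|\partial_t\rho\|_2+a(\mu,\mu)^{1/2}\big).$$
Testing (2.4) by $1$ now controls the mean value of $\mu$, so $\mu$ is bounded in $L^2(0,T;\mathcal V)$.

**Second a priori estimate.** Write (2.4) as $\mathcal A\rho+g(\rho)=k$, where $k$ is bounded in $L^2(0,T;\mathcal H)$. Test by $g_\Omega(\rho)\in\mathcal V$. By (A3), $g_\Gamma g_\Omega\ge cg_\Omega^2-C$. Hence $g_\Omega(\rho)$, and with it $\Delta\rho$, is bounded in $L^2(Q)$. Testing by $\rho$ and using (2.1), we bound $\partial_\nu\rho$ in $L^2(\Sigma)$. Testing the surface equation by $g_\Gamma(\rho_\Gamma)$ then bounds this function in $L^2(\Sigma)$. So all norms in (2.2) are controlled.

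**Existence.** Suppose that $u_n\rightharpoonup u$ in $\mathcal U$, and that corresponding solutions are bounded in the spaces (2.2). A subsequence converges weakly, with $\rho_n\to\rho$ in $C([0,T];\mathcal H)$ and almost everywhere. Fatou's lemma gives $|\rho|<1$ a.e. Moreover, $g(\rho_n)\rightharpoonup g(\rho)$ and $\rho_nu_n\rightharpoonup\rho u$ in $L^2$. So the limit is a solution for $u$. Since $\mathcal X$ is dense in $\mathcal U$, this proves existence. Together with uniqueness, it also proves weak continuity.

**Uniqueness and stability.** Let $\xi:=\rho_1-\rho_2$, let $\mathcal N$ be the inverse of $\mathcal A$ on functions of mean zero, and put $y:=(\xi,\mathcal N\xi)+(\tau\xi,\xi)$. Test the differences of (2.3) and (2.4) by $\mathcal N\xi$ and $\xi$, respectively. By monotonicity of $g$,
$$\tfrac12y'+a(\xi,\xi)\le C\|\xi\|_2^2+\|u_1\|_2\|\xi\|_3\|\nabla\mathcal N\xi\|_6+\|u_1-u_2\|_2\|\nabla\mathcal N\xi\|_2.$$
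As $\|\nabla\mathcal N\xi\|_6\le C\|\xi\|_2$, we obtain $y'\le C(1+\|u_1\|_2^2)y+C\|u_1-u_2\|_2\,y^{1/2}$. This implies (2.8), and (2.4) determines $\mu$. ∎

We now come to the main result of this section.

**Theorem 2.5.** *For every $M>0$ there is $\delta>0$ such that $|\rho|\le1-\delta$ whenever $\|u\|_{L^\infty(0,T;Z)}\le M$.*

*Proof.* Solenoidal test fields are dense in $Z$. Using step functions and mollification in time, we can therefore approximate $u$ in $\mathcal U$ by elements of $\mathcal X$ that obey the bound $M+1$. By (2.8), we may thus assume that $u\in\mathcal X$, provided that all constants depend only on $M$ and the data.

Put $n(t):=\|\rho(t)\|_{C^1}$. Eliminating $\partial_t\rho$ from (2.3)–(2.4) gives
$$\mu=RF'(\rho)+R\mathcal A\rho-G(1_\Omega\,u\cdot\nabla\rho).$$
By Lemma 2.2(iii),
$$\|\mu(t)-RF'(\rho(t))\|_\infty\le Cn(t)\qquad\text{for a.e. }t.\tag{2.9}$$
We also have
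$$\rho=\mathcal T(\cdot)\rho_0+\mathcal D(\mu-F'(\rho)).\tag{2.10}$$
In particular, $n$ is integrable, by (2.6) and Proposition 2.1.

**Short times.** Let $r_1:=(1+\|\rho_0\|_\infty)/2$. As long as $|\rho|\le r_1$, (2.6), (2.10) and Theorem 2.4 give $\|\rho(t)\|_\infty\le\|\rho_0\|_\infty+Ct^{1/8}$. Hence $|\rho|\le r_1$ on $[0,t_1]$, for some $t_1\in(0,T)$ depending only on $M$ and the data. On this interval, (2.6), (2.9) and (2.10) yield
$$n(t)\le Ct^{-7/8}+C\int_0^t(t-s)^{-7/8}(1+n(s))\,ds.$$
The singular Gronwall lemma [10, Lem. 7.1.1] gives $n(t)\le Ct^{-7/8}$. Consequently,
$$\|\mu(t)-F'(\rho(t))\|_\infty\le C\qquad\text{a.e. in }(t_1/2,t_1).\tag{2.11}$$

**Comparison.** Define the finite number
$$K:=\max\Big\{K_0,\ \operatorname*{ess\,sup}_{t_1<t<T}\|\mu(t)-\pi(\rho(t))\|_\infty\Big\},\qquad K_0:=\max\{1,2/t_1,\|g(\pm r_1)\|_\infty\}.$$
Then $b_{-K}\le\rho(t_1)\le b_K$. For $t>t_1$, we have
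$$\tau\partial_t(\rho-b_K)+\mathcal A(\rho-b_K)+g(\rho)-g(b_K)\le0.$$
We test by $(\rho-b_K)^+$ and argue in the same way from below. It follows that
$$g(b_{-K})\le g(\rho(t))\le g(b_K),\qquad\|g(\rho(t))\|_\infty\le CK\qquad(t_1\le t\le T).\tag{2.12}$$
In view of (2.11), $|\mu-F'(\rho)|\le CK$ for $t>t_1/2$. Duhamel's formula on $(t-1/K,t)$ and the bound $|\rho|\le1$ therefore give
$$n(t)\le CK^{7/8}+CK\int_0^{1/K}s^{-7/8}\,ds\le CK^{7/8}\qquad(t_1\le t\le T).\tag{2.13}$$

**Use of the conserved mass.** Fix $t>t_1$ and let $D:=\{\rho(t)\le r_1\}$. Since $\rho(t)\ge-1$ has mean $m_0<r_1$,
$$m(D)\ge\frac{r_1-m_0}{1+r_1}\,m(\overline\Omega).$$
On $D$ we have $g(\rho)\le K_0$. Combined with (2.12), this gives
$$g(\rho(t))\le K(1-1_D)+|g(b_K)-K|+K_0.$$
We apply $R$, which is bounded from $\mathcal H$ to $\mathcal L^\infty$. Lemma 2.2(iv) and (2.7) yield
$$Rg(\rho(t))\le(1-\vartheta)K+CK^{15/16}.$$
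The same bound holds for $-Rg(\rho(t))$, by the symmetric argument. Inserting these bounds and (2.13) in (2.9), we conclude that
$$K\le\max\{K_0,(1-\vartheta)K+CK^{15/16}\}.$$
Hence $K\le C$, and the assertion follows from (2.12). ∎

## 3 Fréchet differentiability of the control-to-state operator

Let $\mathcal O$ be the set of all $u\in\mathcal U$ whose state satisfies $\|\rho\|_{L^\infty(Q)}<1$. Theorem 2.5 shows that
$$L^\infty(0,T;Z)\subset\mathcal O.\tag{3.1}$$
Let $\mathcal Y:=\{\mathcal Dk:k\in L^2(0,T;\mathcal L^4)\}$, normed by the norm of $k$. By (2.5) and (2.6), this Banach space is continuously embedded in $H^1(0,T;\mathcal H)\cap L^2(0,T;\mathcal W)\cap C(\overline Q)$.

For $\bar u\in\mathcal O$, put $(\bar\mu,\bar\rho):=\mathcal S(\bar u)$ and $\psi:=F''(\bar\rho)$, which is bounded. We consider the linearized system
$$\partial_t\xi+\mathcal A\eta+B(\bar u,\xi)=k_1,\qquad\tau\partial_t\xi+\mathcal A\xi+\psi\xi-\eta=k_2.\tag{3.2}$$

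**Theorem 3.1.** *The map $(\eta,\xi)\mapsto(k_1,k_2)$ defined by (3.2) is an isomorphism from $L^2(0,T;\mathcal V)\times\mathcal Y$ onto $L^2(0,T;\mathcal V^*)\times L^2(0,T;\mathcal L^4)$. Moreover,*
$$\|\eta\|_{L^2(0,T;\mathcal H)}+\|\xi\|_{H^1(0,T;\mathcal H)}\le C\big(\|k_1\|_{L^2(0,T;\mathcal V^*)}+\|k_2\|_{L^2(0,T;\mathcal H)}\big).\tag{3.3}$$

*Proof.* The map is clearly bounded. Given the second equation, the first is equivalent to
$$\eta=R(\mathcal A\xi+\psi\xi-k_2)+G(k_1-B(\bar u,\xi)),$$
and this expression belongs to $L^2(0,T;\mathcal V)$ when $\xi\in\mathcal Y$. With $\xi=\mathcal Dk$, the system thus reduces to $k=\mathcal K\mathcal Dk+k_0$, where
$$\mathcal Kv:=R\mathcal Av+(R-I)(\psi v)-GB(\bar u,v),\qquad k_0:=(I-R)k_2+Gk_1.$$
We have $\|B(\bar u,v)\|_{\mathcal V^*}\le\|\bar u\|_2\|v\|_\infty$ and $\|B(\bar u,v)\|_{\mathcal W^*}\le C\|\bar u\|_2\|v\|_3$. Hence, by Lemma 2.2(iii),
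$$\begin{aligned}\|\mathcal Kv\|_4&\le\varepsilon\|v\|_{\mathcal W}+C_\varepsilon(1+\|\bar u\|_2)\|v\|_\infty,\\ \|\mathcal Kv\|_2&\le\varepsilon\|v\|_{\mathcal W}+C_\varepsilon(1+\|\bar u\|_2)\|v\|_{\mathcal V}.\end{aligned}$$

Let $r\in\{2,4\}$, and suppose that $k=\sigma\mathcal K\mathcal Dk+k_0$ with $\sigma\in[0,1]$. By (2.5) and (2.6), the function $y(t):=\int_0^t\|k\|_r^2$ satisfies
$$y(t)\le C\varepsilon^2y(t)+C_\varepsilon\int_0^t(1+\|\bar u\|_2^2)\,y+2\|k_0\|^2_{L^2(0,T;\mathcal L^r)}.$$
For small $\varepsilon$, Gronwall's lemma gives $\|k\|_{L^2(0,T;\mathcal L^r)}\le C\|k_0\|_{L^2(0,T;\mathcal L^r)}$, uniformly in $\sigma$. The case $r=4$ and the method of continuity prove invertibility. The case $r=2$ gives (3.3), since $\eta=k+\psi\xi-k_2$. ∎

**Theorem 3.2.** *The set $\mathcal O$ is open and dense in $\mathcal U$. The operator $\mathcal S$ is of class $C^2$ from $\mathcal O$, with the norm of $\mathcal U$, into $L^2(0,T;\mathcal V)\times(\mathcal T(\cdot)\rho_0+\mathcal Y)$. For $h\in\mathcal U$, the derivatives $(\eta^h,\xi^h):=\mathcal S'(\bar u)h$ and $\mathcal S''(\bar u)[h,h]$ solve (3.2) with*
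$$(k_1,k_2)=(-B(h,\bar\rho),0)\quad\text{and}\quad(k_1,k_2)=\big(-2B(h,\xi^h),-F'''(\bar\rho)(\xi^h)^2\big),\tag{3.4}$$
*respectively.*

*Proof.* Density follows from (3.1). If $\bar u\in\mathcal O$, then $\bar\mu-F'(\bar\rho)\in L^2(0,T;\mathcal L^4)$, so $\bar\rho\in\mathcal T(\cdot)\rho_0+\mathcal Y$ by (2.10). On the open set where $\max|\rho|<1$, consider the map
$$(\mu,\rho,u)\mapsto\big(\partial_t\rho+\mathcal A\mu+B(u,\rho),\ \tau\partial_t\rho+\mathcal A\rho+F'(\rho)-\mu\big)\in L^2(0,T;\mathcal V^*\times\mathcal L^4).$$
It is of class $C^2$, because $B:\mathcal U\times C(\overline Q)\to L^2(0,T;\mathcal V^*)$ is bounded and bilinear and $f,f_\Gamma\in C^3$. Its derivative with respect to $(\mu,\rho)$ is the isomorphism of Theorem 3.1. The implicit function theorem and the uniqueness in Theorem 2.4 give the assertions. ∎

## 4 The optimal control problem

Let $j(u):=\mathcal J(\mathcal S(u),u)$. Local optimality refers to the norm of $\mathcal U$.

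**Theorem 4.1.** *Let $\mathcal U_{ad}$ be closed. If it is bounded, or if $\beta_7>0$, then (CP) has a solution.*

*Proof.* A minimizing sequence is bounded, $\mathcal U_{ad}$ is weakly closed, and $j$ is weakly sequentially lower semicontinuous by Theorem 2.4. ∎

For $\bar u\in\mathcal U$ with state $(\bar\mu,\bar\rho)$, we keep the notation $\psi=F''(\bar\rho)$ and define the bulk-surface pairs
$$\begin{aligned}\varphi_\mu&:=\big(\beta_1(\bar\mu-\hat\mu_Q),\ \beta_2(\bar\mu_\Gamma-\hat\mu_\Sigma)\big),\\ \varphi_\rho&:=\big(\beta_3(\bar\rho-\hat\rho_Q),\ \beta_4(\bar\rho_\Gamma-\hat\rho_\Sigma)\big),\\ \varphi_T&:=\big(\beta_5(\bar\rho(T)-\hat\rho_\Omega),\ \beta_6(\bar\rho_\Gamma(T)-\hat\rho_\Gamma)\big).\end{aligned}$$
An *adjoint state* is a pair $(p,q)\in L^2(0,T;\mathcal W)\times L^2(0,T;\mathcal H)$, with $\psi q\in L^1(0,T;\mathcal L^1)$ and $p+\tau q\in W^{1,1}(0,T;\mathcal W^*)$, such that
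$$-\langle\partial_t(p+\tau q),v\rangle+(q,\mathcal Av)+\int\psi qv\,dm-\int_\Omega v\,\bar u\cdot\nabla p=(\varphi_\rho,v)\quad\text{for all }v\in\mathcal W,\tag{4.1}$$
$$\mathcal Ap-q=\varphi_\mu,\qquad(p+\tau q)(T)=\varphi_T.\tag{4.2}$$
For $\beta_1=\beta_2=0$, this is the adjoint system of [3], and the solution constructed there is an adjoint state in our sense. We do not require $q$ to take values in $\mathcal V$. This allows us to treat a datum $\varphi_\mu$ without time regularity.

**Theorem 4.2.** *Every $\bar u\in\mathcal O$ has a unique adjoint state. For all $(\eta,\xi)\in L^2(0,T;\mathcal V)\times\mathcal Y$, with $k_1,k_2$ given by (3.2), it satisfies*
$$\int_0^T\big(\langle k_1,p\rangle+(k_2,q)\big)=\int_0^T\big((\varphi_\mu,\eta)+(\varphi_\rho,\xi)\big)+(\varphi_T,\xi(T)).\tag{4.3}$$

*Proof.* **Existence.** By Theorem 3.1, the right-hand side of (4.3) is a linear functional of $(k_1,k_2)$, defined on a dense subspace of $L^2(0,T;\mathcal V^*\times\mathcal H)$. By (3.3), it is bounded in the norm of that space. Hence exactly one pair $(p,q)\in L^2(0,T;\mathcal V\times\mathcal H)$ satisfies (4.3).

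Taking $\xi=0$ gives $\mathcal Ap=q+\varphi_\mu$, so $p\in L^2(0,T;\mathcal W)$. Taking $\eta=0$ gives
$$\int_0^T\big((\partial_t\xi,p+\tau q)+(\mathcal A\xi+\psi\xi,q)-(\varphi_\rho,\xi)\big)-\int_Q\xi\,\bar u\cdot\nabla p=(\varphi_T,\xi(T)).\tag{4.4}$$
Here we may choose $\xi=\chi(t)v$, with $\chi$ smooth, $\chi(0)=0$, $v\in\mathcal W$ and $\mathcal Av\in\mathcal L^4$. Such $v$ are dense in $\mathcal W$, and $\bar u\cdot\nabla p\in L^1(Q)$. So (4.4) yields $p+\tau q\in W^{1,1}(0,T;\mathcal W^*)$, equation (4.1), and the final condition.

**Uniqueness.** Any adjoint state satisfies (4.4) for all $\xi\in H^1(0,T;\mathcal W)$ with $\xi(0)=0$. Given $\xi\in\mathcal Y$, extend it by zero to negative times. The averages $\varepsilon^{-1}\int_{t-\varepsilon}^t\xi$ are of this type and converge to $\xi$ in $H^1(0,T;\mathcal H)\cap L^2(0,T;\mathcal W)\cap C(\overline Q)$. Thus (4.4) holds on $\mathcal Y$. Together with (4.2), it gives (4.3), which determines $(p,q)$. ∎

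**Theorem 4.3.** *Assume (A1)–(A5). Let $\bar u$ be a locally optimal control that belongs to $L^\infty(0,T;Z)$ or, more generally, to $\mathcal O$. Then its unique adjoint state satisfies (1.3). If $\beta_7>0$, then $\bar u$ is the $L^2(Q)^3$ projection of $-\beta_7^{-1}\bar\rho\,\nabla p$ onto $\mathcal U_{ad}$.*

*Proof.* By (3.1) and Theorem 3.2, $j$ is differentiable at $\bar u$. The chain rule, (3.4) and (4.3) give
$$j'(\bar u)h=\int_Q(\bar\rho\,\nabla p+\beta_7\bar u)\cdot h.$$
Since $\mathcal U_{ad}$ is convex, $j'(\bar u)(v-\bar u)\ge0$ for all $v\in\mathcal U_{ad}$. ∎

For pointwise constraints, the hypothesis on $\bar u$ often holds automatically. Case (b) below includes the unconstrained problem.

**Corollary 4.4.** *Let $\mathcal U_{ad}=\{u\in\mathcal U:|u|\le\overline U\}$, where $\overline U:Q\to[0,\infty]$ is measurable. Suppose that either*

*(a) $\overline U\in L^\infty(0,T;L^2(\Omega))$, or*

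*(b) $\beta_7>0$ and $\beta_1=\beta_2=0$.*

*Then (CP) has a solution, and every locally optimal control lies in $L^\infty(0,T;Z)$ and satisfies (1.3).*

*Proof.* Only the boundedness in case (b) needs proof. Let $E:=\{t:\|\bar u(t)\|_2>N\}$. The controls $u_N:=(1-1_E)\bar u$ are admissible and converge to $\bar u$ as $N\to\infty$. For large $N$, (2.8) gives
$$0\le j(u_N)-j(\bar u)\le C\int_E\|\bar u\|_2-\frac{\beta_7}2\int_E\|\bar u\|_2^2\le\Big(C-\frac{\beta_7N}2\Big)\int_E\|\bar u\|_2,$$
with $C$ independent of $N$. Hence $E$ is a null set for large $N$. ∎

We turn to second-order conditions. For $\bar u\in\mathcal O$, (3.4) and (4.3) give
$$j''(\bar u)[h,h]=\beta_7\|h\|_{\mathcal U}^2+\mathcal Q(\eta^h,\xi^h)+2\int_Q\xi^h\,h\cdot\nabla p-\int_0^T\big(F'''(\bar\rho)(\xi^h)^2,q\big),\tag{4.5}$$
where $\mathcal Q\ge0$ is twice the sum of the first six terms of $\mathcal J$ with zero targets. Let $\mathcal R$ be the cone generated by $\mathcal U_{ad}-\bar u$.

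**Theorem 4.5.** *Let $\bar u\in\mathcal U_{ad}\cap\mathcal O$.*

*(i) If $\bar u$ is locally optimal, then $j''(\bar u)[h,h]\ge0$ on the closure of $\mathcal R\cap\ker j'(\bar u)$.*

*(ii) Suppose that $\beta_7>0$, that (1.3) holds, and that $j''(\bar u)[h,h]>0$ for all nonzero $h\in\overline{\mathcal R}\cap\ker j'(\bar u)$. Then $j(u)\ge j(\bar u)+c\|u-\bar u\|_{\mathcal U}^2$ for all admissible $u$ in a $\mathcal U$-neighborhood of $\bar u$.*

The two cones coincide if $\mathcal U_{ad}$ is polyhedric, for instance if $\mathcal U_{ad}=\mathcal U$.

*Proof.* Part (i) follows from Taylor's formula and continuity. For (ii), we use the standard argument for Legendre forms; see [1].

If $h_n\rightharpoonup h$, then $\xi^{h_n}$ is bounded in $C(\overline Q)$ and converges to $\xi^h$ in $L^2(0,T;\mathcal H)$. By dominated convergence, the last two terms of (4.5) converge. Hence $j''(\bar u)[h,h]-\beta_7\|h\|^2_{\mathcal U}$ is weakly sequentially lower semicontinuous in $h$.

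If (ii) failed, there would be admissible controls $\bar u+s_nh_n$ with $s_n\searrow0$, $\|h_n\|_{\mathcal U}=1$, $h_n\rightharpoonup h\in\overline{\mathcal R}$, and
$$s_nj'(\bar u)h_n+\tfrac12s_n^2j''(\bar u)[h_n,h_n]\le o(s_n^2).$$
Since $j'(\bar u)h_n\ge0$, we get $j'(\bar u)h=0$ and $\limsup j''(\bar u)[h_n,h_n]\le0$. Lower semicontinuity and the hypothesis force $h=0$. But then $\liminf j''(\bar u)[h_n,h_n]\ge\beta_7>0$, a contradiction. ∎

## 5 Failure of the optimality conditions for unbounded controls

**Theorem 5.1.** *Let $\Omega$ be the unit ball, $\tau_\Omega=\tau_\Gamma=1$ and $f=f_\Gamma=f_{\log}$. There exist $T>0$, a smooth $\rho_0$ satisfying (A1), and $\bar u\in\mathcal U$ with the following properties.*

*(i) The control $\bar u$ lies in $L^s(0,T;C^k(\overline\Omega)^3)$ for all finite $s$ and $k$. With $\omega(t):=(T-t)\ln^2(T-t)$, its state satisfies*
$$0<\bar\rho\le1-\omega(t)\quad\text{in }Q,\qquad\bar\rho_\Gamma=1-\omega(t)\quad\text{on }\Sigma.$$

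*(ii) Let $\beta_1=\dots=\beta_5=0$, $\beta_6=1$ and $\hat\rho_\Gamma=2$, and let $\beta_7\ge0$ be arbitrary. Then $\bar u$ is optimal on the bounded, closed and convex set*
$$\mathcal U_{ad}:=\Big\{\bar u+h:\ h\in\mathcal U,\ |h|\le1,\ \int_Q\bar u\cdot h=0\Big\}.$$
*It has an adjoint state, but none of its adjoint states satisfies (1.3).*

*Proof.* We seek $\bar\rho$ as a radial profile deformed by a volume preserving flow. The speed of the deformation is chosen so as to produce the prescribed boundary values.

Write $r=|y|$, $e=y/r$ and $\Omega_0:=\{1/3<r<2/3\}$. Let $\Pi$ denote averaging over spheres centered at $0$. Primes on radial functions are derivatives in $r$, and dots are time derivatives.

**The deformation.** Fix a solenoidal field $U\in C_c^\infty(\Omega_0)^3$ with $U\cdot e\not\equiv0$, and let $X_\theta$, $\theta\in\mathbb R$, be its flow. Then
$$L_\theta v:=\big(\Delta(v\circ X_{-\theta})\big)\circ X_\theta=\operatorname{div}(M_\theta\nabla v),$$
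where the matrix $M_\theta$ is smooth, symmetric and positive definite, and equals the identity outside $\operatorname{supp}U$. Put
$$\alpha_\theta:=\Pi(M_\theta e\cdot e),\qquad\bar L_\theta v:=\operatorname{div}(\alpha_\theta\nabla v).$$
Since $\Pi\operatorname{div}V=r^{-2}(r^2\Pi(V\cdot e))'$, we have $\bar L_\theta v=\Pi L_\theta v$ for radial $v$.

Let $z_\theta$ be the radial solution of $\bar L_\theta z_\theta=z_\theta$ with $z_\theta(1)=1$. It is smooth in $(\theta,y)$ and positive, and $z_\theta'>0$ for $r>0$. Define
$$\zeta_\theta:=z_\theta\circ X_{-\theta},\qquad\ell(\theta,\Phi):=\int_\Omega(L_\theta z_\theta)\,U\cdot\nabla\Phi.$$
Using $\Pi(z_\theta-L_\theta z_\theta)=0$ and $\operatorname{div}U=0$, we find
$$\frac d{d\theta}\,\frac12\|\zeta_\theta\|^2_{H^1(\Omega)}=\int_\Omega(z_\theta-L_\theta z_\theta)(\partial_\theta z_\theta-U\cdot\nabla z_\theta)=\ell(\theta,z_\theta).$$

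This derivative does not vanish identically. Otherwise $\zeta_\theta=z_0$ for all $\theta$, since $z_0$ is the unique minimizer of the $H^1$ norm in $1+H^1_0(\Omega)$. Then $z_0\circ X_\theta$ would be radial, and differentiation at $\theta=0$ would show that $U\cdot e$ is radial. But the flux of $U$ through every sphere is zero, so $U\cdot e$ would vanish.

Fix $\theta_0$ with $\ell(\theta_0,z)\ne0$, where $z:=z_{\theta_0}$. The function $\zeta_{\theta_0}$ is not radial, because $\ell(\theta_0,z)=\int_\Omega\Delta\zeta_{\theta_0}\,U\cdot\nabla\zeta_{\theta_0}$, and this integral vanishes for radial functions.

Let $\mathcal B$ be the set of pairs $(\theta,\Phi)$ with $\Phi$ radial, $|\theta-\theta_0|\le\delta$ and $\|\Phi-z\|_{C^1}\le\delta$. We take $\delta$ so small that, on $\mathcal B$,
$$\begin{gathered}|\ell(\theta,\Phi)|\ge c,\qquad0<\Phi\le\Phi(1),\qquad\Phi\circ X_{-\theta}\text{ is not radial},\\ \Phi'\ge c\ \text{ for }r\ge\tfrac14,\qquad\Phi\le1-c\ \text{ for }r\le\tfrac34.\end{gathered}\tag{5.1}$$

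**Averaging.** Let $w$ be radial outside a compact subset of $\Omega_0$. Define the radial function $E_\theta w$ by
$$\alpha_\theta(E_\theta w)'=\Pi(M_\theta\nabla w\cdot e),\qquad E_\theta w=w\ \text{ near }\Gamma.$$
Then $\bar L_\theta E_\theta w=\Pi L_\theta w$, and $E_\theta$ fixes radial functions. For $b\in C_c^\infty(\Omega_0)$ and radial $\phi$, differentiation verifies that
$$E_\theta(b\phi)=\bar b\phi+\int_r^1\tilde b\,\phi,\qquad\bar b:=\frac{\Pi(b\,M_\theta e\cdot e)}{\alpha_\theta},\qquad\tilde b:=\bar b'-\frac{\Pi(M_\theta\nabla b\cdot e)}{\alpha_\theta}.$$
For radial $\Phi$, we have $L_\theta\Phi-\Delta\Phi=(M_\theta e\cdot e-1)\Phi''+b_1\Phi'$, with $b_1$ smooth and supported in $\Omega_0$. One integration by parts therefore gives
$$E_\theta L_\theta\Phi=d_\theta\Delta\Phi+K^0_\theta\Phi,\qquad E_\theta(U\cdot\nabla\Phi)=K^1_\theta\Phi,\qquad d_\theta:=\frac{\Pi\big((M_\theta e\cdot e)^2\big)}{\alpha_\theta}>0.\tag{5.2}$$
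Each $K^i_\theta\Phi$ has the form $\kappa\Phi'+\int_r^1\tilde\kappa\Phi'$. The coefficients are smooth in $(\theta,r)$ and supported in a fixed compact subinterval of $(1/3,2/3)$. The symmetry of $\bar L_\theta$ and $L_\theta$ yields
$$\int_\Omega z_\theta K^1_\theta\Phi=\int_\Omega z_\theta\,\bar L_\theta E_\theta(U\cdot\nabla\Phi)=\int_\Omega z_\theta L_\theta(U\cdot\nabla\Phi)=\ell(\theta,\Phi).\tag{5.3}$$
By density, the equality of the outer terms holds for all radial $\Phi\in C^1(\overline\Omega)$.

**The reduced problem.** We look for $\theta(t)$ and radial functions $\Phi,\lambda$ such that $\theta(0)=\theta_0$, $\Phi(0)=z-\omega(0)$, and
$$\partial_t\Phi=\bar L_\theta\lambda,\qquad\lambda=\partial_t\Phi-d_\theta\Delta\Phi-K^0_\theta\Phi-\dot\theta K^1_\theta\Phi+f'(\Phi)\quad\text{in }Q,\tag{5.4}$$
$$\Phi=1-\omega,\qquad\lambda'=\dot\omega,\qquad\lambda=-\dot\omega+\Phi'+f'(1-\omega)\quad\text{on }\Sigma.\tag{5.5}$$
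Let $T<e^{-2}$, and put $\Lambda(t):=\ln^2(T-t)$ and $H(t,\Phi):=f'(\min\{\Phi,1-\omega(t)\})$. On $\mathcal B$, we have $|\dot\omega|+|f'(1-\omega)|+|H|\le C\Lambda$. All constants in this step are independent of $T$.

For $t<T$, $(\theta,\Phi)\in\mathcal B$ and $\sigma\in\mathbb R$, let $\lambda$ solve
$$\lambda-\bar L_\theta\lambda=-d_\theta\Delta\Phi-K^0_\theta\Phi-\sigma K^1_\theta\Phi+H(t,\Phi),\qquad\lambda'(1)=\dot\omega(t).\tag{5.6}$$
We read this as a Neumann problem for $\lambda-(d_\theta/\alpha_\theta)\Phi$. The second derivatives of $\Phi$ then cancel, and the boundary datum is $\dot\omega-\Phi'(1)$. So $\lambda\in C(\overline\Omega)$ is well defined and depends continuously on $(t,\theta,\Phi,\sigma)$, with $\Phi$ in the $C^1$ norm.

The value $\lambda(1)$ is affine in $\sigma$. By Green's formula with $z_\theta$ and by (5.3), its slope is $-\ell(\theta,\Phi)/(4\pi z_\theta'(1))$, which is bounded away from zero. Hence exactly one value $\sigma=\Theta(t,\theta,\Phi)$ satisfies the last condition in (5.5). With the corresponding $\lambda$, put
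$$\Psi(t,\theta,\Phi):=\lambda+K^0_\theta\Phi+\Theta K^1_\theta\Phi-H(t,\Phi).$$
The maps $\Theta$ and $\Psi$ are continuous on $[0,T)\times\mathcal B$, and $|\Theta|+\|\Psi\|_\infty\le C\Lambda(t)$.

Given $(\theta,\Phi)\in C([0,T];\mathcal B)$, let $\tilde\theta(t):=\theta_0+\int_0^t\Theta$, and let $\tilde\Phi$ solve
$$\partial_t\tilde\Phi-d_\theta\Delta\tilde\Phi=\Psi(t,\theta,\Phi),\qquad\tilde\Phi|_\Sigma=1-\omega,\qquad\tilde\Phi(0)=z-\omega(0).$$
By uniqueness, $\tilde\Phi$ is radial. The function $\tilde\Phi-z+\omega$ has zero initial and boundary values. Decreasing $\delta$ if necessary, we treat $d_\theta$ as a small perturbation of $d_{\theta_0}$. Parabolic $L^6$ theory [12, Thm. IV.9.1] then gives
$$\|\tilde\theta-\theta_0\|_{W^{1,6}(0,T)}+\|\tilde\Phi-z+\omega\|_{W^{2,1}_6(Q)}\le C\|\Lambda\|_{L^6(0,T)}.$$
The space $W_6^{2,1}(Q)$ embeds compactly in $C([0,T];C^1(\overline\Omega))$ [12, Lem. II.3.3]. For functions vanishing at $t=0$, the embedding constant is independent of $T\le1$. Both $\|\Lambda\|_{L^6(0,T)}$ and $\max\omega$ tend to zero with $T$. So, for small $T$, we have defined a continuous and compact self-map of $C([0,T];\mathcal B)$, and Schauder's theorem provides a fixed point.

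At the fixed point, (5.1) gives $\Phi\le\Phi(1)=1-\omega$, so $H=f'(\Phi)$. The second equation in (5.4) holds by the definition of $\Psi$, and the first then follows from (5.6). The conditions (5.5) hold by construction.

**Regularity.** Since $\Lambda$ lies in $L^s(0,T)$ for every finite $s$, we have $\dot\theta\in L^s(0,T)$, $\Phi\in W_s^{2,1}(Q)$ and $\lambda\in L^s(0,T;W^{2,s}(\Omega))$ for all such $s$.

In the shell $\{1/4<r<3/4\}$, the function $\Phi$ stays away from $\pm1$. Suppose that $\Phi\in L^s(0,T;W^{k,s}_{loc})$ in this shell, for some $k\ge2$ and all finite $s$. Then (5.6) and Hölder's inequality give $\Psi\in L^s(0,T;W^{k-1,s}_{loc})$ for all finite $s$. Differentiating the equation for $\Phi$ in space and using interior parabolic estimates, we gain one derivative. By induction, all spatial derivatives of $\Phi$, $\partial_t\Phi$ and $\lambda$ belong to $L^s(0,T;C(\overline{\Omega_0}))$ for every finite $s$.

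**The velocity.** Put
$$w:=\partial_t\Phi-\dot\theta\,U\cdot\nabla\Phi-L_\theta\Phi+f'(\Phi),\qquad\bar\rho:=\Phi\circ X_{-\theta},\qquad\bar\mu:=w\circ X_{-\theta}.$$
The second equation in (1.1) holds by definition. By (5.2) and (5.4), $E_\theta w=\lambda$. In particular, $w=\lambda$ outside a closed shell containing $\operatorname{supp}U$ on the outer side, and $w-\lambda$ is spatially constant on the inner side. Hence $w\in L^s(0,T;W^{2,s}(\Omega))$, and (5.5) gives (1.2).

The residual $\varrho:=L_\theta w-\partial_t\Phi$ satisfies $\Pi\varrho=\bar L_\theta\lambda-\partial_t\Phi=0$. It is radial outside a fixed compact shell in $\Omega_0$, so it vanishes there. Put $v_r:=\varrho/\Phi'$, which has zero spherical means. On each sphere, solve
$$-\Delta_{\mathbb S^2}\chi=r^{-2}\partial_r(r^2v_r),\qquad\Pi\chi=0.$$
The field $v:=v_re+r\nabla_{\mathbb S^2}\chi$ is solenoidal, is supported in $\Omega_0$, and satisfies $v\cdot\nabla\Phi=\varrho$. Since $X_\theta$ preserves volume, the field
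$$\bar u:=\dot\theta\,U+(DX_\theta\,v)\circ X_{-\theta}$$
is solenoidal too. It has the regularity claimed in (i), and
$$(\partial_t\bar\rho+\bar u\cdot\nabla\bar\rho)\circ X_\theta=\partial_t\Phi+v\cdot\nabla\Phi=L_\theta w=(\Delta\bar\mu)\circ X_\theta.$$
Thus $(\bar\mu,\bar\rho)=\mathcal S(\bar u)$ for the initial datum $\rho_0=\zeta_{\theta_0}-\omega(0)$. This proves (i).

**Optimality.** Every state satisfies $\rho_\Gamma(T)\le1$, and $\bar\rho_\Gamma(T)=1$. So $\bar u$ minimizes the tracking term over all of $\mathcal U$. It also has the smallest norm in $\mathcal U_{ad}$. Hence it is optimal.

**Existence of an adjoint state.** Here $\varphi_\mu=\varphi_\rho=0$ and $\varphi_T=-1_\Gamma$. With $P:=p+q$, we have $p=GP$, and (4.1)–(4.2) become
$$-\partial_tP+\mathcal AP=(1-\psi)(P-GP)+1_\Omega\,\bar u\cdot\nabla GP,\qquad P(T)=-1_\Gamma.$$
The right-hand side is a linear operator on $\mathcal H$ of norm at most $C(1/\omega(t)+\|\bar u(t)\|_\infty)$, which is integrable on $(0,T)$. So there is a unique mild solution $P\in C([0,T];\mathcal H)$, and it defines an adjoint state.

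**Failure of the variational inequality.** Let $(p,q)$ be any adjoint state. Then $p=G(p+q)\in C([0,T];\mathcal H)$, and
$$p(T)=-G1_\Gamma=-\frac{z_0}{1+z_0'(1)}.$$
Suppose that (1.3) holds. Then $\int_Q\bar\rho\,\nabla p\cdot h=0$ for all bounded $h\in\mathcal U$ orthogonal to $\bar u$. Integrating by parts, we find $\gamma\in\mathbb R$ such that
$$\int_Qp\,h\cdot\nabla\bar\rho=\gamma\int_Q\bar u\cdot h\qquad\text{for all bounded }h\in\mathcal U.$$
Since $\bar\rho\in C([0,T];C^1(\overline\Omega))$, the left-hand side is bounded by $C\|h\|_{L^1(0,T;Z)}$. If $\gamma\ne0$, it would follow that $\bar u\in L^\infty(0,T;Z)$, which contradicts (i) and Theorem 2.5. Hence $\gamma=0$.

By continuity in time, $\int_\Omega z_0\,h\cdot\nabla\bar\rho(T)=0$ for every solenoidal test field $h$. This means that $\nabla z_0\times\nabla\bar\rho(T)=0$, so $\bar\rho(T)$ is radial. That contradicts (5.1). ∎

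**Remark 5.2.** For $\beta_7=0$, the control $\bar u$ is optimal and violates (1.3) on every larger admissible set. One example is $\{u\in\mathcal U:|u|\le\overline U\}$ with $\overline U(t)=1+\|\bar u(t)\|_\infty$. So condition (a) in Corollary 4.4 cannot be replaced by $\overline U\in L^s(0,T;L^\infty(\Omega))$ for any finite $s$, and $\beta_7>0$ cannot be dropped from (b).

We do not know whether optimal controls of the unconstrained problem always lie in $\mathcal O$ when both $\beta_7$ and $\beta_1+\beta_2$ are positive. Our arguments also use (A2) essentially and do not cover the nonviscous system.

## References

[1] J. F. Bonnans, A. Shapiro: *Perturbation Analysis of Optimization Problems.* Springer, 2000.

[2] P. Colli, G. Gilardi, J. Sprekels: On a Cahn–Hilliard system with convection and dynamic boundary conditions. Ann. Mat. Pura Appl. **197** (2018); arXiv:1704.05337.

[3] P. Colli, G. Gilardi, J. Sprekels: Optimal velocity control of a viscous Cahn–Hilliard system with convection and dynamic boundary conditions. SIAM J. Control Optim. **56** (2018); arXiv:1709.02335.

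[4] P. Colli, G. Gilardi, J. Sprekels: Optimal velocity control of a convective Cahn–Hilliard system with double obstacles and dynamic boundary conditions: a 'deep quench' approach. J. Convex Anal. **26** (2019); arXiv:1709.03892.

[5] P. Colli, J. Sprekels, F. Tröltzsch: Optimality conditions for sparse optimal control of viscous Cahn–Hilliard systems with logarithmic potential. arXiv:2402.18506.

[6] E. B. Davies: *Heat Kernels and Spectral Theory.* Cambridge University Press, 1989.

[7] C. M. Elliott, A. M. Stuart: Viscous Cahn–Hilliard equation II. Analysis. J. Differential Equations **128** (1996), 387–414.

[8] D. Gilbarg, N. S. Trudinger: *Elliptic Partial Differential Equations of Second Order.* 2nd ed., Springer, 1983.

[9] G. Gilardi, J. Sprekels: Asymptotic limits and optimal control for the Cahn–Hilliard system with convection and dynamic boundary conditions. Nonlinear Anal. **178** (2019); arXiv:1803.05331.

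[10] D. Henry: *Geometric Theory of Semilinear Parabolic Equations.* Lecture Notes in Math. 840, Springer, 1981.

[11] P. Knopf, J. Stange: Strong well-posedness and separation properties for a bulk-surface convective Cahn–Hilliard system with singular potentials. arXiv:2407.14089.

[12] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'ceva: *Linear and Quasilinear Equations of Parabolic Type.* Amer. Math. Soc., 1968.

[13] A. Novick-Cohen, R. L. Pego: Stable patterns in a viscous diffusion equation. Trans. Amer. Math. Soc. **324** (1991), 331–351.

[14] A. Poiatti, A. Signori: Regularity results and optimal velocity control of the convective nonlocal Cahn–Hilliard equation in 3D. arXiv:2304.12074.

[15] E. Rocca, J. Sprekels: Optimal distributed control of a nonlocal convective Cahn–Hilliard equation by the velocity in three dimensions. SIAM J. Control Optim. **53** (2015), 1654–1680.
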